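\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\fmod}{\C[S_t]\text{-}\mathrm{fmod}}

\begin{document}

\title[Modules over the group algebra of $S_t$]
{Finite dimensional modules over the group algebra of $S_t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Representations of the symmetric group of complex rank $t$ were defined
by P.~Deligne in \cite{De}. They form a symmetric tensor category
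$\Rep(S_t)$, which is semisimple if $t$ is not a nonnegative integer.
In \cite{E}, P.~Etingof interpolated to this setting many algebras of
classical representation theory, starting with the group algebra
$\C[S_t]$. This is a Hopf algebra in the ind-completion of $\Rep(S_t)$,
and a module over it is called finite dimensional if its underlying
object lies in $\Rep(S_t)$. The classification theorem of that paper
(\cite{E}, Proposition 2.7) says that for transcendental $t$ there is a
tensor equivalence
$$
\fmod\ \cong\ \bigl(\Rep(S_t)\boxtimes\Rep(S_t)\bigr)\oplus
\bigl(\Rep(S_t)\boxtimes\Rep(S_t)\bigr)\otimes\bs,
$$
where $\bs$ is the sign module. The same is expected there for all
$t\notin\Z_+$ (\cite{E}, Remark 2.9).

The proof in \cite{E} counts orbits on varieties of module structures,
and transfers the count from large integers to transcendental $t$. For
integers it rests on the description of the irreducible $S_n$-modules
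of polynomially bounded dimension, which is derived from the hooklength
formula and Stirling's formula. Later, N.~Harman \cite{H} showed how to
reach algebraic $t$ in questions of this kind by ultraproducts in
growing characteristic, and Harman and D.~Kalinov \cite{HK} used this to
classify simple algebras in $\Rep(S_t)$. That method also reduces the
question to estimates for finite symmetric groups.

In this paper we give a direct proof, which needs no dimension
estimates, no transfer of a classification from finite rank, and no
knowledge of the irreducible representations of $S_n$. It works for
every $t\notin\Z_+$, so it also confirms the expectation of \cite{E}.
The only theorem we quote is the semisimplicity of $\Rep(S_t)$.

Namely, we consider the products
$$
(s_{12}-s_{13})(s_{45}-s_{46})(s_{78}-s_{79})\cdots,
$$
where $s_{ij}$ is the transposition of $i$ and $j$. By the pigeonhole
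principle, a long enough product acts by zero on a given finite
dimensional module. All the remaining transpositions then act in the
same way on the image of the last nonzero product, and this lets us
split off a summand of the required form.

The paper is organized as follows. In Section 2 we write the definitions
of $\Rep(S_t)$ and of $\C[S_t]$-modules in terms of matrices. In
Section 3 we state and prove the theorem. The appendix checks that the
matrix description agrees with Deligne's definition.

\begin{remark}
Two ingredients are borrowed. The matrix description of $\Rep(S_t)$ is
due to Harman and A.~Snowden \cite{HS}; Etingof and Snowden \cite{ES}
use it to study the Drinfeld center, i.e., modules over the algebra of
functions on the group rather than over the group algebra. Also, for a
representation of $S_n$, the length of the last nonzero product above is
the $3$-rank of A.~Kleshchev, M.~Larsen and P.~H.~Tiep \cite{KLT},
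an analog of the rank of representations of finite classical groups.
We know of no earlier use of it for the present problem.
\end{remark}

\section{The category $\Rep(S_t)$ and the algebra $\C[S_t]$}

\subsection{Index sets and matrices}

Let $\N=\{1,2,\dots\}$, and let $G=\bigcup_n S_n$ be the group of
permutations of $\N$ which move finitely many points. Let $G_k\subset G$
be the subgroup fixing each of $1,\dots,k$, and let $\N^{(k)}=G/G_k$ be
the set of $k$-tuples of distinct elements of $\N$.

\begin{definition}
An \emph{index set} is a finite disjoint union of $G$-sets of the form
$\N^{(k)}/\Gamma$, where $\Gamma\subset S_k$ permutes the positions in a
tuple. The \emph{support} of a point is the set of entries of a tuple
representing it.
\end{definition}

Thus the supports of the points of an index set $X$ have bounded size,
and a permutation which fixes the support of $x$ pointwise fixes $x$.
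Products of index sets are index sets, and so are the conjugacy classes
of $G$. Let $X_n$ be the finite set of points of $X$ supported in
$\{1,\dots,n\}$.

An $X\times Y$ \emph{matrix} is a function $X\times Y\to\C$ which is
$G_r$-invariant for some $r$. We call it \emph{invariant} if it is
$G$-invariant.

\subsection{The Deligne category}

Fix $t\in\C$. The following proposition is a restatement of the
definition of $\Rep(S_t)$ (see \cite{HS}); a proof is included in the
appendix.

\begin{proposition}\label{model}
(i) Let $a$ be an $X\times Y$ matrix and $b$ a $Y\times Z$ matrix. For
fixed $x,z$ and large $n$, the sum $\sum_{y\in Y_n}a(x,y)b(y,z)$ is a
polynomial in $n$. Let $(ab)(x,z)$ be its value at $t$. This
multiplication of matrices is associative, unital, and compatible with
Kronecker products, and it preserves invariance.

(ii) Consider the category with an object $[X]$ for each index set $X$,
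whose morphisms $[Y]\to[X]$ are the invariant $X\times Y$ matrices, with
$[X]\otimes[Y]=[X\times Y]$. Its Karoubian envelope is $\Rep(S_t)$. Here
$[\N]$ is the permutation object $\h$, and $[\N^{(k)}/\Gamma]$ is the
object of $\Gamma$-invariants in $[\N^{(k)}]$.
\end{proposition}

If the sum in (i) has finitely many nonzero terms as $y$ runs over $Y$,
then it is an ordinary sum. In particular, if $\pi(x,y)=\delta_{x,\sigma
y}$ is the matrix of a permutation $\sigma$ of an index set, then
\begin{equation}\label{perm}
(\pi a)(x,y)=a(\sigma^{-1}x,y),\qquad (a\pi)(x,y)=a(x,\sigma y).
\end{equation}

We will use Deligne's theorem (\cite{De}, Th\'eor\`eme 2.18): \emph{if
$t\notin\Z_+$, then $\Rep(S_t)$ is a semisimple abelian category}. Its
Hom spaces are finite dimensional, so its objects have finite length.

\subsection{The group algebra and its modules}

The algebra $\C[S_t]$ is defined in \cite{E}, Subsection 2.6, as a direct
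sum over cycle types. For a cycle type which moves $k$ points, the
summand is the object of $\Gamma$-invariants in $[\N^{(k)}]$, where
$\Gamma$ is the centralizer in $S_k$ of a permutation of this type.
Since $\N^{(k)}/\Gamma$ is the corresponding conjugacy class of $G$, we
have
$$
\C[S_t]=\bigoplus_C\,[C],
$$
where $C$ runs over the conjugacy classes of $G$. The structure maps
interpolate those of $\C[S_n]$, so the product and the coproduct are the
$0$--$1$ matrices of the maps $(g,h)\mapsto gh$ and $g\mapsto(g,g)$.

Every object $M$ of $\Rep(S_t)$ is a direct summand of some $[X]$. A
morphism $[C]\otimes[X]\to[X]$ is an invariant function
$(x,g,y)\mapsto\rho(g)(x,y)$ on $X\times C\times X$. Therefore a finite
dimensional $\C[S_t]$-module $M$ is given by an index set $X$ and
$X\times X$ matrices $\rho(g)$, $g\in G$, such that
\begin{equation}\label{module}
\rho(g)\rho(h)=\rho(gh),\qquad
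\rho(hgh^{-1})(hx,hy)=\rho(g)(x,y).
\end{equation}
The underlying object of $M$ is the image of the idempotent $\rho(1)$.
We extend $\rho$ linearly to $\C[G]$; then the second identity in
(\ref{module}) holds for all $g\in\C[G]$.

A morphism $(X,\rho)\to(X',\rho')$ is an invariant matrix $f$ with
$f\rho(1)=f$ and $\rho'(g)f=f\rho(g)$ for all $g\in G$. The tensor product
is given by the Kronecker products $\rho(g)\otimes\rho'(g)$. This
describes the Karoubian symmetric tensor category $\fmod$.

Each object $[X]$ has the \emph{trivial} action $\rho(g)=1$ and the
\emph{canonical} action $\rho(g)(x,y)=\delta_{x,gy}$. By (\ref{perm}),
invariant matrices commute with the canonical action. So we obtain two
symmetric tensor functors $V\mapsto V^{\rm triv}$, $V\mapsto V^{\rm can}$
from $\Rep(S_t)$ to $\fmod$. Finally, the \emph{sign module} $\bs$ is the
unit object with $\rho(g)=\sgn(g)$.

\section{Finite dimensional modules over $\C[S_t]$}

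\subsection{The classification}

From now on $t\notin\Z_+$. Let $\varepsilon$ be the nontrivial character
of $\Z/2\Z$, and consider the symmetric tensor functor
\begin{gather*}
F:\ \Rep(S_t)\boxtimes\Rep(S_t)\boxtimes{\bf Rep}(\Z/2\Z)\to\fmod,\\
F(V\boxtimes W\boxtimes\varepsilon^i)
=V^{\rm can}\otimes W^{\rm triv}\otimes\bs^{i},\qquad i=0,1.
\end{gather*}
Its source is semisimple, and is the sum of two copies of
$\Rep(S_t)\boxtimes\Rep(S_t)$ which appears in the introduction.

\begin{theorem}\label{main}
For every $t\notin\Z_+$, the functor $F$ is an equivalence of symmetric
tensor categories.
\end{theorem}

Write $P(X,Y)=[X]^{\rm can}\otimes[Y]^{\rm triv}$. This module has index
set $X\times Y$, and $g$ acts on it by the matrix of the permutation
$(x,y)\mapsto(gx,y)$.

\begin{proposition}\label{ff}
The functor $F$ is fully faithful.
\end{proposition}

\begin{proof}
It suffices to check this on the objects
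$[X]\boxtimes[Y]\boxtimes\varepsilon^i$, since every object is a summand
of a direct sum of these. By (\ref{perm}), a morphism
$P(X,Y)\otimes\bs^i\to P(X',Y')\otimes\bs^j$ is an invariant function $f$
such that
$$
f(gx',y';gx,y)=\sgn(g)^{i+j}f(x',y';x,y),\qquad g\in G.
$$
If $i\ne j$, we take for $g$ a transposition fixing $x$ and $x'$, and get
$f=0$. If $i=j$, the two conditions on $f$ say that it is a
$G\times G$-invariant function on $(X'\times X)\times(Y'\times Y)$. There
are finitely many orbits, so the Kronecker product identifies
$\Hom([X],[X'])\otimes\Hom([Y],[Y'])$ with the space of such functions.
\end{proof}

\subsection{Products of differences of transpositions}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $M=(X,\rho)$ be a nonzero finite dimensional module. After replacing
$M$ by $M\otimes\bs$ if necessary, there exist $k$ and $p\in\C[S_k]$ such
that
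$$
\rho(p)^2\ne0,\qquad \rho(gp)=\rho(pg)=\rho(p)\ \text{ for all }g\in G_k.
$$
\end{lemma}

\begin{proof}
Set
$$
q_l=s_{3l-2,\,3l-1}-s_{3l-2,\,3l},\qquad u_m=q_1q_2\cdots q_m,\qquad u_0=1.
$$
The elements $q_l$ commute, and a computation in $\C[S_3]$ gives
$q_l^3=3q_l$.

Suppose that all supports in $X$ have at most $d$ elements, and let
$m>2d$. Given $x,y\in X$, some triple $\{3l-2,3l-1,3l\}$ with $l\le m$
misses the supports of both. Then $h=s_{3l-1,\,3l}$ fixes $x$ and $y$,
while $hu_mh^{-1}=-u_m$. By (\ref{module}),
$\rho(u_m)(x,y)=-\rho(u_m)(x,y)$. Thus $\rho(u_m)=0$ for $m>2d$.

Since $\rho(u_0)\ne0$, there is a largest $m$ with $\rho(u_m)\ne0$; fix
it. For distinct $a,b,c>3m$, the element $(s_{ab}-s_{ac})u_m$ is
conjugate to $u_{m+1}$, so $\rho(s_{ab}u_m)=\rho(s_{ac}u_m)$. Applying
this twice, we see that
\begin{equation}\label{same}
\rho(\tau u_m)\text{ is the same for all transpositions }\tau\in G_{3m}.
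\end{equation}

Let $k=3m+2$ and $\tau=s_{k-1,\,k}$. At least one of the matrices
$\rho((1\pm\tau)u_m)$ is nonzero. Tensoring with $\bs$ does not change
$m$ and interchanges these two matrices up to sign. So we may assume that
$\rho(p)\ne0$ for $p=(1+\tau)u_m$. As $p^3=4\cdot3^m p$, we have
$\rho(p)^2\ne0$. Finally, for a transposition $\tau'\in G_k$,
(\ref{same}) gives
$$
\rho(\tau'p)=\rho(1+\tau)\rho(\tau'u_m)=\rho(1+\tau)\rho(\tau u_m)=\rho(p).
$$
Since $G_k$ is generated by transpositions and commutes with $p$, we are
done.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{ff}, it remains to show that every module
$M=(X,\rho)$ lies in the essential image of $F$. This image is closed
under direct sums and under tensoring with $\bs$. So, by induction on the
length of $M$ in $\Rep(S_t)$, it is enough to find a nonzero direct
summand of $M$ in the image, assuming that $M\ne0$ and that $k,p$ are as
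in Lemma \ref{key}.

Let $I_0=(1,\dots,k)$. For $I=gI_0$ and $J=hI_0$ in $\N^{(k)}$, set
$$
T(I,J)=\rho(gph^{-1}).
$$
By Lemma \ref{key}, this does not depend on the choice of $g$ and $h$. By
(\ref{module}), $T(I,J)(x,y)$ is an invariant function of $(I,J,x,y)$,
and
\begin{equation}\label{bimod}
\rho(g)T(I,J)=T(gI,J),\qquad T(J,I)\rho(g)=T(J,g^{-1}I).
\end{equation}

Let $P=P(\N^{(k)},\N^{(k)}\times X)$, so that $g$ acts on $P$ by the
permutation $(I,J,x)\mapsto(gI,J,x)$. Define invariant matrices
$$
\alpha(x;\,I,J,y)=T(I,J)(x,y),\qquad \beta(I,J,x;\,y)=T(J,I)(x,y).
$$
In view of (\ref{perm}), the two identities (\ref{bimod}) say precisely
that $\alpha:P\to M$ and $\beta:M\to P$ are morphisms of modules.
Moreover, $\beta\alpha\ne0$, because
$$
(\beta\alpha)(I_0,I_0,x;\,I_0,I_0,y)=\rho(p)^2(x,y).
$$

Now write $P=\bigoplus_iP_i$, where the $P_i$ are images under $F$ of
simple objects. Some component $P_i\to M\to P_j$ of $\beta\alpha$ is
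nonzero, hence invertible by Proposition \ref{ff} and Schur's lemma.
Thus $P_i$ is a nonzero direct summand of $M$. \qed

\begin{remark}
The maps $\alpha$ and $\beta$ are those given by Frobenius reciprocity
for the image of $\rho(p)$, on which ``$S_{t-k}$'' acts trivially. Their
construction, like Lemma \ref{key}, is valid for all $t\in\C$. The
assumption $t\notin\Z_+$ is used only through the semisimplicity of
$\Rep(S_t)$.
\end{remark}

\section{Appendix: Proof of Proposition \ref{model}}

(i) Let $f$ be a $G_r$-invariant function on an index set $Y$. We claim
that $\sum_{y\in Y_n}f(y)$ is a polynomial in $n$ for $n\ge r$. Pulling
back from $\N^{(k)}/\Gamma$ and dividing by $|\Gamma|$, we may assume
that $Y=\N^{(k)}$. This set has finitely many $G_r$-orbits, and an orbit
of tuples with exactly $j$ entries greater than $r$ has
$(n-r)(n-r-1)\cdots(n-r-j+1)$ points in $Y_n$. This proves the claim.

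Hence $ab$ is defined. It is invariant under every $g\in G$ which
preserves $a$ and $b$, since $gY_n=Y_n$ for large $n$. Its entries are
polynomials in $t$. If $a,b$ are $G_r$-invariant and $t=n\ge r$, then the
claim shows that the restriction of $ab$ to $X_n\times Z_n$ is the
ordinary product of the restrictions of $a$ and $b$. So each entry of
the associativity, unit and Kronecker identities is a polynomial identity
in $t$ which holds for all large integers, and therefore for all $t$.

(ii) By definition (see \cite{De,CO}), $\Rep(S_t)$ is the Karoubian
envelope of the additive envelope of the following category. Its objects
are $\h^{\otimes k}$, and $\Hom(\h^{\otimes l},\h^{\otimes k})$ has a
basis of set partitions $Q$ of $k+l$ points. The tensor product of
partitions is juxtaposition. The composition of $Q$ and $Q'$ is
$t^c\,Q\cdot Q'$, where $Q\cdot Q'$ is obtained by gluing along the
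middle row and erasing it, and $c$ is the number of components lying
entirely in that row.

Let $\delta_Q$ be the indicator function of the set of points of
$\N^k\times\N^l$ whose coordinates are constant on the blocks of $Q$.
The $G$-orbits on $\N^k\times\N^l$ are also labeled by set partitions,
and the $\delta_Q$ are related to their indicator functions by a
unitriangular matrix. So the $\delta_Q$ form a basis of the invariant
matrices. Juxtaposition corresponds to the Kronecker product, and
$\delta_Q\delta_{Q'}=t^c\delta_{Q\cdot Q'}$, since each middle component
contributes one free summation index. Thus the objects $[\N^k]$ form
the above category.

Disjoint unions of index sets give direct sums, so it remains to
consider $X=\N^{(k)}/\Gamma$. For $I\in\N^k$ and $x\in X$, let $a(I,x)=1$
if $I$ represents $x$, and $a(I,x)=0$ otherwise. Then
$a^{\top}a=|\Gamma|\cdot1$, so $[X]$ is the direct summand of $[\N^k]$
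cut out by the idempotent $|\Gamma|^{-1}aa^{\top}$. This idempotent is
the projection to $[\N^{(k)}]$ followed by averaging over $\Gamma$. \qed

\begin{thebibliography}{KLT}

\bibitem[CO]{CO} J.~Comes, V.~Ostrik, \emph{On blocks of Deligne's
category $\underline{\rm Rep}(S_t)$}, Adv. Math. 226 (2011), 1331--1377.

\bibitem[De]{De} P.~Deligne, \emph{La cat\'egorie des repr\'esentations
du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel},
in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res.,
Mumbai, 2007, 209--273.

\bibitem[E]{E} P.~Etingof, \emph{Representation theory in complex rank,
I}, Transform. Groups 19 (2014), 359--381; arXiv:1401.6321.

\bibitem[ES]{ES} P.~Etingof, A.~Snowden, \emph{The Drinfeld center of an
oligomorphic tensor category}, arXiv:2604.00290.

\bibitem[H]{H} N.~Harman, \emph{Deligne categories as limits in rank and
characteristic}, arXiv:1601.03426.

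\bibitem[HK]{HK} N.~Harman, D.~Kalinov, \emph{Classification of simple
algebras in the Deligne category $\Rep(S_t)$}, J. Algebra 549 (2020),
215--248.

\bibitem[HS]{HS} N.~Harman, A.~Snowden, \emph{Oligomorphic groups and
tensor categories}, arXiv:2204.04526.

\bibitem[KLT]{KLT} A.~Kleshchev, M.~Larsen, P.~H.~Tiep, \emph{Level,
rank, and tensor growth of representations of symmetric groups},
arXiv:2212.06256.

\end{thebibliography}

\end{document}
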